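\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\MG}{\mathcal G}
\newcommand{\MF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Linear flags by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ene, Herzog and Hibi proved that the variables, taken from last to first, have linear quotients modulo any graded ideal with a quadratic reverse lexicographic Gr\"obner basis. We prove this by one application of the division algorithm, without constructing any further Gr\"obner basis. The resulting formula for the colon ideals also gives short proofs of their characterization of closed graphs and of the existence of Koszul filtrations for closed graphs and distributive lattices.
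\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a polynomial ring over a field $K$. For a graded ideal $I\subset S$, the sequence $x_n,\ldots,x_1$ is said to have \emph{linear quotients} modulo $I$ if each of the ideals
\[
(I,x_{i+1},\ldots,x_n):x_i
\]
is generated by $I$ and linear forms. The ideals $(x_i,\ldots,x_n)$ then define a \emph{linear flag} of $S/I$. Such flags are the first step towards a Koszul filtration in the sense of Conca, Trung and Valla \cite{CTV}. The main theorem of Ene, Herzog and Hibi \cite[Theorem 1.1]{EHH} states that $x_n,\ldots,x_1$ has linear quotients whenever $I$ has a quadratic Gr\"obner basis for the reverse lexicographic order with $x_1>\cdots>x_n$. The purpose of this note is to give a simpler proof.

The two proofs known to us both pass through two auxiliary Gr\"obner bases. In \cite{EHH}, the equality $\ini(I,x_{i+1},\ldots,x_n)=(\ini(I),x_{i+1},\ldots,x_n)$ from \cite[Lemma 4.3.7]{HH} provides a Gr\"obner basis of $(I,x_{i+1},\ldots,x_n)$. A lemma of Sturmfels \cite[Lemma 12.1]{St} then turns it into a Gr\"obner basis of the colon ideal. Berghofer, Nicklasson, Thompson and Westerb\"ack \cite[Section 3]{BNTW} recently extended the theorem to other monomial orders. They take the first step with Buchberger's criterion and the second with a version of Sturmfels' lemma.

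The theorem asks only for generators, and for these both steps can be dropped. We divide an element of $I\cap(x_i,\ldots,x_n)$ by the given Gr\"obner basis, set $x_{i+1}=\cdots=x_n=0$, and use that $x_i$ divides a product only if it divides a factor. No initial ideal is computed. The earlier proofs show in addition that the generators obtained form a Gr\"obner basis, and ours does not. In return, our argument applies in cases where their first step fails (Example~\ref{ex}).

The ingredients are classical. The property of the reverse lexicographic order that we use underlies the work of Bayer and Stillman \cite{BS}; see also \cite[Chapter 15]{E}. The generators we find are those given by the earlier proofs. The idea of following divisibility by a variable through a reduction occurs, for toric ideals, in Matsuda and Ohsugi \cite[Lemma 1.1]{MO}.

Section~\ref{one} begins with the proof (Theorem~\ref{main}), which is complete in itself. The rest of the note recovers the other principal results of \cite{EHH} by the same method: the description of the colon ideals for binomials (Corollary~\ref{binomial}), the characterization of closed graphs (Theorem~\ref{closed}) and, in Section~\ref{two}, the Koszul filtrations. References to \cite{EHH} follow the numbering of the arXiv version.

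\section{Division and linear quotients}\label{one}

Fix $i$, and for $f\in S$ let $f^*\in S$ be the polynomial obtained by setting $x_{i+1}=\cdots=x_n=0$. The map $f\mapsto f^*$ is a ring homomorphism, and $f-f^*\in(x_{i+1},\ldots,x_n)$.

\begin{Theorem}\label{main}
Let $I\subset S$ be a graded ideal, and let $\MG$ be a homogeneous Gr\"obner basis of $I$ for the reverse lexicographic order with $x_1>\cdots>x_n$. Then
\begin{equation}\label{formula}
(I,x_{i+1},\ldots,x_n):x_i=\bigl(I,x_{i+1},\ldots,x_n,\{g^*/x_i : g\in\MG,\ x_i\mid g^*\}\bigr).
\end{equation}
In particular, if $\MG$ consists of quadrics, then the colon ideal is generated modulo $I$ by linear forms.
\end{Theorem}

\begin{proof}
We have $g^*\in(I,x_{i+1},\ldots,x_n)$ for all $g\in\MG$, which gives the inclusion $\supset$.

Conversely, let $f$ be a homogeneous element of the colon ideal. Choose a homogeneous $h\in I$ with $x_if-h\in(x_{i+1},\ldots,x_n)$. Then $h^*=x_if^*$, and $h$ lies in $P=(x_i,\ldots,x_n)$. Division of $h$ by the Gr\"obner basis $\MG$ gives
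\[
h=\sum_k a_kg_k,\qquad g_k\in\MG,\quad \ini(a_kg_k)\leq\ini(h),
\]
where each $a_kg_k$ is nonzero and homogeneous of the same degree as $h$. (The sum is empty if $h=0$.) By the definition of the reverse lexicographic order, the monomials in $P$ are the smallest ones in each degree. Hence every summand $a_kg_k$ lies in $P$. This means that $x_i$ divides $a_k^*g_k^*$, so it divides $g_k^*$ or $a_k^*$. Cancelling $x_i$ in $x_if^*=\sum_ka_k^*g_k^*$, we get
\begin{equation}\label{cancel}
f^*=\sum_{x_i\,\mid\, g_k^*}a_k^*\,(g_k^*/x_i)+\sum_{x_i\,\nmid\, g_k^*}(a_k^*/x_i)\,g_k^*.
\end{equation}
Thus $f^*$, and with it $f$, belongs to the right-hand side of \eqref{formula}.
\end{proof}

For binomials the generators can be read off at once; compare \cite[Theorem 1.3]{EHH}.

\begin{Corollary}\label{binomial}
In Theorem~\ref{main}, suppose that $I\subset(x_1,\ldots,x_n)^2$ and that each quadric in $\MG$ is a difference of two coprime monomials. Then the linear forms in $(I,x_{i+1},\ldots,x_n):x_i$ are spanned by $x_{i+1},\ldots,x_n$ and the $x_j$ with $j\leq i$ and $x_ix_j\in\ini(I)$. If $\MG$ is quadratic, these variables generate the colon ideal modulo $I$.
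\end{Corollary}

\begin{proof}
Only the quadrics $g=u-v$ of $\MG$, written with $u>v$, contribute linear forms to \eqref{formula}. If $u\notin(x_i,\ldots,x_n)$, then $x_i\nmid g^*$. If $u\in(x_{i+1},\ldots,x_n)$, then $g^*=0$. In the remaining case $u=x_ix_j$ with $j\leq i$. Then $v\in(x_i,\ldots,x_n)$ and $x_i\nmid v$, so $v^*=0$ and $g^*/x_i=x_j$.
\end{proof}

The monomial order served only to keep the division inside $P$. This can be arranged for any order by condition \eqref{strong} below, which is the notion of a \emph{strong $G$-set} from \cite[Section 3]{BNTW}. We need to impose it on the larger of the two ideals only.

\begin{Proposition}\label{general}
Let $\MG$ be a Gr\"obner basis of an ideal $I\subset S$ for any monomial order. Let $Q$ be an ideal generated by variables, $x\notin Q$ a variable, and $P=Q+(x)$. Suppose that
\begin{equation}\label{strong}
g\in\MG,\ \ini(g)\in P\quad\Longrightarrow\quad g\in P.
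\end{equation}
If $^*$ denotes the substitution of $0$ for the variables in $Q$, then
\[
(I+Q):x=I+Q+(g^*/x : g\in\MG\cap P).
\]
\end{Proposition}

\begin{proof}
The inclusion $\supset$ is clear. Let $xf-h\in Q$ with $h\in I$, so that $h\in I\cap P$. If $h\neq0$, a division step subtracts from $h$ a multiple $ag$ with the same leading term, where $a$ is a term and $g\in\MG$. Since $\ini(h)\in P$, either $a\in P$ or $\ini(g)\in P$. In both cases $ag\in P$, and so $h-ag\in I\cap P$. Repeating this, we obtain $h=\sum_ka_kg_k$ with all $a_kg_k\in P$. Now \eqref{cancel} holds with $x$ in place of $x_i$, and the assertion follows.
\end{proof}

\begin{Example}\label{ex}
The quadrics $x_1^2-x_2x_3$ and $x_2^2-x_3x_4$ have coprime initial monomials in the reverse lexicographic order, so they form a Gr\"obner basis of the ideal $I$ they generate. The ideal $P=(x_1,x_3)$ satisfies \eqref{strong}, and Proposition~\ref{general} gives $(I,x_1):x_3=(I,x_1,x_2)$. However, $x_1,\ x_2x_3,\ x_2^2-x_3x_4$ is not a Gr\"obner basis of $(I,x_1)$, because this ideal contains $x_3^2x_4=x_2(x_2x_3)-x_3(x_2^2-x_3x_4)$. So the first step of the earlier proofs is not available here.
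\end{Example}

We turn to a simple graph $G$ on $[n]=\{1,\ldots,n\}$. Put $f_{jk}=x_jy_k-x_ky_j$. The \emph{binomial edge ideal} $J_G\subset K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ is generated by
\[
\MG_G=\{f_{jk} : j<k,\ \{j,k\}\in E(G)\}.
\]
Write $N^>(i)$ and $N^<(i)$ for the sets of neighbours of $i$ that are larger and smaller than $i$, respectively. The labeled graph $G$ is \emph{closed} if all these sets are cliques. In that case $\MG_G$ is a Gr\"obner basis for the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$, and $\ini(f_{jk})=x_jy_k$ for $j<k$; see \cite[Theorem 1.1]{HHHKR}. The next result is \cite[Theorem 1.6]{EHH}, where $G$ is assumed to be connected.

\begin{Theorem}\label{closed}
A labeled graph $G$ is closed if and only if $x_n,\ldots,x_1$ has linear quotients modulo $J_G$.
\end{Theorem}

\begin{proof}
For $i\in[n]$ let $P=(x_i,\ldots,x_n)$ and $Q=(x_{i+1},\ldots,x_n)$, and set
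\[
C_i=(J_G+Q):x_i,\qquad L_i=J_G+Q+(y_k : k\in N^>(i)).
\]
For $j<k$, the binomial $f_{jk}$ lies in $P$ exactly when $x_jy_k$ does, that is, when $j\geq i$. Moreover $f_{ik}^*=x_iy_k$ for $k>i$, and $f_{jk}^*=0$ for $k>j>i$. If $G$ is closed, Proposition~\ref{general} therefore gives $C_i=L_i$.

Conversely, assume linear quotients, and let $\ell\in C_i$ be a linear form. Then $x_i\ell^*=h^*$ for a $K$-linear combination $h\in P$ of elements of $\MG_G$. No two of these elements share a monomial, so those that occur in $h$ lie in $P$. Hence $\ell^*$ is a combination of the $y_k$ with $k\in N^>(i)$. It follows that $C_i\subset L_i$ for all $i$.

Suppose that $j<k$ are nonadjacent neighbours of $i$. Then
\[
y_if_{jk}=y_jf_{ik}-y_kf_{ij}\in J_G,\qquad x_if_{jk}=x_jf_{ik}-x_kf_{ij}\in J_G.
\]
If $i<j$, the first relation gives $y_iy_k\in C_j\subset L_j$. This is impossible, since $L_j$ vanishes at the point with $y_i=y_k=1$ and all other coordinates $0$. If $i>k$, the second relation gives $f_{jk}\in C_i\subset L_i$. This is impossible too, since $L_i$ vanishes at the point with $x_j=y_k=1$ and all other coordinates $0$. Hence $j<i<k$, which shows that $G$ is closed.
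\end{proof}

\section{Two classes of algebras with a Koszul filtration}\label{two}

Let $R$ be a standard graded $K$-algebra with graded maximal ideal $\mm$. A family $\MF$ of ideals generated by linear forms is a \emph{Koszul filtration} if $\mm\in\MF$ and each nonzero $\mathfrak a\in\MF$ properly contains some $\mathfrak b\in\MF$ such that $\mathfrak a/\mathfrak b$ is cyclic and $\mathfrak b:\mathfrak a\in\MF$. Below, a bar denotes the image in $R=S/I$. In the setting of Proposition~\ref{general}, the module $\bar P/\bar Q$ is cyclic and $\bar Q:\bar P$ is the image of $(I+Q):x$.

Given a graph $G$ on $[n]$, call a pair of sets $B\subset A\subset[n]$ \emph{admissible} if $N^>(j)\subset A$ for all $j\in A$, and put
\[
P(A,B)=(x_j : j\in A)+(y_j : j\in B).
\]
The existence of a Koszul filtration for closed graphs is \cite[Theorem 2.1]{EHH}. The family used here is a subfamily of the one in \cite[Section 4]{BNTW}, and the combinatorial verification is essentially theirs.

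\begin{Theorem}
If $G$ is closed, the ideals $\bar P(A,B)$ with $(A,B)$ admissible form a Koszul filtration of $K[x_1,\ldots,x_n,y_1,\ldots,y_n]/J_G$.
\end{Theorem}

\begin{proof}
The family contains $\mm=\bar P([n],[n])$. Let $(A,B)$ be admissible with $A\neq\emptyset$, and let $P=P(A,B)$. If $f_{jk}\in\MG_G$ and $x_jy_k\in P$, then $j\in A$ or $k\in B$, and in both cases $k\in A$. So \eqref{strong} holds, and Proposition~\ref{general} applies.

If $B=\emptyset$, take $x=x_a$ with $a=\min A$. The nonzero $g^*$ with $g\in\MG_G\cap P$ are the $x_ay_k$ with $k\in N^>(a)$. Thus
\[
\bar P(A\setminus\{a\},\emptyset):\bar P=\bar P(A\setminus\{a\},N^>(a)),
\]
and both pairs are admissible.

If $B\neq\emptyset$, take $x=y_b$ with $b\in B$. The nonzero $g^*$ with $g\in\MG_G\cap P$ are the $x_jy_b$ with $j\in N^<(b)\setminus A$. Thus
\[
\bar P(A,B\setminus\{b\}):\bar P=\bar P(A\cup N^<(b),B\setminus\{b\}).
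\]
The first pair is admissible. For the second, let $j\in N^<(b)$ and $k\in N^>(j)$. Since $N^>(j)$ is a clique containing $b$, we have $k\in N^<(b)\cup\{b\}\cup N^>(b)\subset N^<(b)\cup A$, as required.
\end{proof}

Finally, let $L$ be a finite distributive lattice, whose elements we regard as the variables of a polynomial ring $K[L]$. The \emph{join-meet ring} of $L$ is the quotient of $K[L]$ by the binomials $g_{bc}=bc-(b\wedge c)(b\vee c)$ with $b,c$ incomparable. By a theorem of Hibi \cite[Theorem 10.1.3]{HH}, these binomials form a Gr\"obner basis for a suitable monomial order, with $\ini(g_{bc})=bc$. We recover \cite[Corollary 2.6]{EHH}.

\begin{Theorem}
The ideals generated by the poset ideals of $L$, including the empty one, form a Koszul filtration of the join-meet ring of $L$.
\end{Theorem}

\begin{proof}
Let $J$ be a nonempty poset ideal and $a$ a maximal element of $J$. Then $J'=J\setminus\{a\}$ is again a poset ideal. Put $P=(J)$, $Q=(J')$ and $x=a$. If $b,c$ are incomparable and $b\in J$, then $b\wedge c<b$, so $b\wedge c\in J'$. Hence \eqref{strong} holds, and $g_{bc}^*=(bc)^*$ for all $g_{bc}\in P$. By Proposition~\ref{general}, the ideal $\bar Q:\bar P$ is generated by $J'$ and the elements incomparable with $a$. Together these form the poset ideal $\{c\in L : c\not\geq a\}$. Since $L$ itself generates $\mm$, the proof is complete.
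\end{proof}

\end{document}
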